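# Perfect Hilbertian bases for G(r,p,n) beyond the coprime case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shwartz, Adin and Roichman proved that the complex reflection group $G(r,p,n)$ has a perfect Hilbertian basis when $\gcd(n,p,r/p)=1$. We show that this hypothesis can be dropped whenever $n\ge r-1$, and that this bound is sharp. We also determine exactly when such a basis exists if $p$ is prime or $n$ is a prime power. These results follow from a general sufficient condition and a general obstruction, whose thresholds in $n$ differ by a factor of at most $p$.

## 1. Introduction

A *perfect basis* of a finite group $G$ is a sequence $(g_1,\dots,g_k)$ such that every element of $G$ has a unique expression
$$g_1^{a_1}\cdots g_k^{a_k},\qquad 0\le a_i<o(g_i).$$
The sum $\sum a_i$ is the *flag major index* of the element. For a reflection group, the basis is *Hilbertian* if the generating function of this index equals the Hilbert series of the coinvariant algebra.

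Let $p\mid r$ and put $m=r/p$. Throughout,
$$G=G(r,p,n)=\Big\{(c;\pi)\in\mathbb Z_r^n\rtimes S_n:\ \sum_a c_a\equiv0\pmod p\Big\}.$$
The *degrees* of $G$ are
$$r,\ 2r,\ \dots,\ (n-1)r,\ nm,$$
and the Hilbert series is the product of $1+s+\dots+s^{d-1}$ over the degrees $d$ [1, 3]. Such a product determines its factors with $d>1$: the largest $d$ is the largest order of a root of unity at which it vanishes. Hence, ignoring identity elements, **a perfect basis is Hilbertian exactly when the orders of its elements are the degrees.**

### Previous results

The case $p=1$ is due to Adin and Roichman [2]. Shwartz, Adin and Roichman [3] proved the following.

* If $\gcd(n,p,r/p)=1$, then $G(r,p,n)$ has a perfect Hilbertian basis.
* If $p$ is prime, then $G(p^2,p,p)$ has none.

To my knowledge these are still the best results on the question. Later work treats other flag major statistics [4], canonical forms in Coxeter groups [5], and cyclic factorizations without prescribed orders [6]. In particular, I know of no earlier example of a perfect Hilbertian basis with $\gcd(n,p,r/p)>1$.

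### New results

For a prime $\ell$, let $a_\ell$ denote the largest power of $\ell$ dividing the integer $a$. Call $\ell$ *bad* if it divides $\gcd(n,p,m)$. Put
$$f_\ell=\min(n_\ell,p_\ell)\quad(\ell\text{ bad}),\qquad f=\prod_{\ell\text{ bad}}f_\ell .$$

**Theorem 1.**

**(a)** If $G$ has a perfect Hilbertian basis, then $f_\ell\, m_\ell\le n$ for every bad prime $\ell$.

**(b)** If $f\,m_\ell\le(1-1/f_\ell)\,n$ for every bad prime $\ell$, then $G$ has a perfect Hilbertian basis. In particular, it suffices that $2f m_\ell\le n$ for every bad $\ell$.

**(c)** Suppose that $\ell$ is the only bad prime and that $p_\ell\mid n$, so that $fm_\ell=r_\ell$.

* If $n=r_\ell$, then $G$ has a perfect Hilbertian basis if and only if $p\mid n$.
* If $n>r_\ell$, and either $p_\ell\ge3$ or $p=2$, then $G$ has a perfect Hilbertian basis.

The main theorem of [3] is the case of (b) with no bad primes. The negative result of [3] is a special case of (a).

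**Corollary 2.** Every $G(r,p,n)$ with $n\ge r-1$ has a perfect Hilbertian basis. The bound is sharp: if $r\ge4$ is a power of $2$, then $G(r,2,r-2)$ has none.

**Corollary 3.** Suppose $\gcd(n,p,r/p)>1$, and let $\ell$ be a prime.

1. Let $p$ be a power of $\ell$ that divides $n$. Then a perfect Hilbertian basis exists if and only if $r_\ell\le n$. This covers every prime $p$.
2. Let $n$ be a power of $\ell$. Then one exists if and only if either $r_\ell<n$, or $r_\ell=n$ and $p\mid n$.
3. Let $p$ be a power of $\ell$ that does not divide $n$, and let $n=\ell^bq^c$ with $q\ne\ell$ prime and $c\ge1$. Then one exists if and only if $\ell^bm_\ell+q^c\le n$.

**Example.** The group $G(4,2,4)$ has $\gcd(n,p,r/p)=2$ and degrees $4,8,8,12$. Section 4.1 gives it the perfect Hilbertian basis
$$\big(0;(1\,2\,3\,4)\big),\quad \big((1,1,0,0);(1\,4)\big),\quad \big((1,0,0,3);(1\,2)\big),\quad \big((1,0,0,3);(1\,2\,3)\big).$$

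All the constructions follow one plan. We factor a quotient $T\times S_n$ of $G$, with $T$ cyclic, into cyclic groups. We then lift the factorization one prime at a time.

**Conventions.** Write $[i]=\{1,\dots,i\}$, and let $S_i\le S_n$ be the group of permutations of $[i]$. Permutations are composed from right to left, and fixed points count as cycles. We write $e_a$ for a unit vector, $\mathbf 1_X$ for the indicator vector of $X$, and $\mathbf 1=\mathbf 1_{[n]}$.

A product of subgroups is *exact* if each of its elements has a unique expression. Let $c_i=(1\,2\,\cdots\,i)$ and $C_i=\langle c_i\rangle$. Then $S_i=S_{i-1}C_i$ is exact, and hence so is $S_i=C_2C_3\cdots C_i$.

## 2. The obstruction

The following lemma extends the dimension count used for $G(p^2,p,p)$ in [3].

**Lemma 4.** Let $\ell$ be a bad prime. Every perfect Hilbertian basis of $G$ contains an element $(c;\pi)$, of order $d$ say, such that $\pi$ has a cycle of length divisible by $d_\ell$.

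*Proof.* Let the basis be $g_1,\dots,g_n$, with orders $d_1,\dots,d_n$. Since $\ell$ divides both $p$ and $n$, every degree is divisible by $\ell m$. Put $z_i=g_i^{d_i/\ell}$, an element of order $\ell$. The homomorphism $\lambda(c;\pi)=\sum_a c_a$ maps $G$ into $p\mathbb Z_r$, which has order $m$. Hence $\lambda(z_i)=0$.

Suppose every $z_i$ has trivial permutation part. Then all the $z_i$ lie in the group
$$\Big\{c\in\mathbb Z_r^n:\ \ell c=0,\ \sum_a c_a=0\Big\},$$
which has order $\ell^{n-1}$. But the $\ell^n$ products $z_1^{a_1}\cdots z_n^{a_n}$ with $0\le a_i<\ell$ are distinct, a contradiction.

So for some $i$, the order of the permutation part $\pi$ of $g_i$ divides $d_i$ but not $d_i/\ell$. The prime power $(d_i)_\ell$ then divides $o(\pi)$, and so it divides the length of some cycle of $\pi$. ∎

Every degree is divisible by $f_\ell m_\ell$, so Theorem 1(a) follows.

We also obtain the "only if" statement in (c). Suppose $n=r_\ell$. The element given by Lemma 4 then has an $n$-cycle as its permutation part. Its order $d$ is not $nm$, because $(nm)_\ell>n$. Hence $r\mid d$. Its $n$-th power is a constant vector with entries in $p\mathbb Z_r$, so $d\mid nm$. Thus $r\mid nm$, that is, $p\mid n$.

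## 3. Tools

### 3.1 The quotient

Write $r=r'r''$, where $r'$ is the largest divisor of $r$ coprime to $p$. Put
$$T=p\mathbb Z/r''\mathbb Z,\qquad \Gamma=T\times S_n .$$
The map $(c;\pi)\mapsto(\sum c_a \bmod r'',\ \pi)$ is a surjective homomorphism $G\to\Gamma$. Its kernel is a subgroup of $\mathbb Z_r^n$ of order $r^n/r''$. We regard $T$ and $S_n$ as subgroups of $\Gamma$, and we let $\Gamma$ act on $[n]$ and on vectors through $S_n$.

Decompose
$$T=\langle\kappa\rangle\times\prod_{\ell\text{ bad}}\langle\theta_\ell\rangle,\qquad o(\theta_\ell)=m_\ell,\quad o(\kappa)=\nu .$$
The prime factors of $\nu$ divide both $p$ and $m$ and are not bad. Therefore
$$\gcd(\nu,n)=1,\qquad m=r'\,\nu\prod_{\ell\text{ bad}}m_\ell. \tag{1}$$

### 3.2 Lifting

Let $h=(t,\pi)\in\Gamma$ have order $b$, and let $q$ be a prime dividing $r$. A *$q$-vector of $h$* is a vector of the form
$$\sum_{C}\frac b{|C|}\,\gamma_C\,\mathbf 1_C\ \in\ \mathbb F_q^n, \tag{2}$$
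where $C$ runs over the cycles of $\pi$. The *colours* $\gamma_C\in\mathbb F_q$ are arbitrary if $q\nmid p$, and must sum to zero if $q\mid p$. Every $q$-vector of $h$ is fixed by $h$.

For $q\mid p$, we say that $h$ *may be skipped at $q$* if $t\equiv0\pmod{r_q}$, or if $\pi$ has a cycle of length prime to $q$.

**Lemma 5 (lifting).** Let $(h_1,\dots,h_n)$ be a perfect basis of $\Gamma$, with identity elements allowed. Suppose that for each prime $q\mid r$ we make the following choices.

* If $q\mid p$, we skip exactly one $h_i$, which must be one that may be skipped at $q$. If $q\nmid p$, we skip none.
* We choose a $q$-vector $v_i$ of each $h_i$ that is not skipped.

Suppose that for every $q$ and all integers $a_1,\dots,a_n$, the *twisted vectors*
$$h_1^{a_1}\cdots h_{i-1}^{a_{i-1}}\,v_i\qquad(h_i\text{ not skipped at }q)$$
are linearly independent over $\mathbb F_q$. Then the $h_i$ lift to a perfect basis $(g_1,\dots,g_n)$ of $G$ with
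$$o(g_i)=o(h_i)\prod_{q\mid r,\ h_i\text{ not skipped at }q}r_q. \tag{3}$$

*Proof.* Let $g=(c;\pi)$ be a lift of an element $h=(t,\pi)$ of order $b$, and put $\gamma_C=\sum_{a\in C}c_a$. Then $g^b$ is given by formula (2), read in $\mathbb Z_r^n$. By the Chinese remainder theorem, we may prescribe the $\gamma_C$ modulo each $r_q$ separately. The only constraint is that $\sum_C\gamma_C\equiv t\pmod{r_q}$ when $q\mid p$.

Suppose $h$ is not skipped at $q$. Lift the chosen colours from $\mathbb F_q$ to $\mathbb Z_{r_q}$. If $q\mid p$, the constraint can be met because $t\equiv0\pmod q$. The $q$-component of $g^b$ reduces modulo $q$ to the chosen vector, which is nonzero. So this component has order $r_q$.

Suppose $h$ is skipped at $q$. If $t\equiv0\pmod{r_q}$, take all colours zero. Otherwise put colour $t$ on a cycle of length prime to $q$, and zero elsewhere. Since $bt=0$, the $q$-component of $g^b$ vanishes in both cases.

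This gives lifts $g_i$ satisfying (3). Put $\delta_i=g_i^{o(h_i)}\in\mathbb Z_r^n$. Each power of $g_i$ is uniquely of the form $\delta_i^{b_i}g_i^{a_i}$ with $0\le a_i<o(h_i)$ and $0\le b_i<o(\delta_i)$. Moreover,
$$\prod_{i=1}^n\delta_i^{b_i}g_i^{a_i}=\Big(\sum_{i=1}^n b_i\,h_1^{a_1}\cdots h_{i-1}^{a_{i-1}}\delta_i\ ;\ \mathrm{id}\Big)\,g_1^{a_1}\cdots g_n^{a_n}.$$
The image of this element in $\Gamma$ determines the $a_i$, so the element determines the sum in parentheses. Vectors over $\mathbb Z_{r_q}$ that are independent modulo $q$ are independent over $\mathbb Z_{r_q}$. Hence $b_i$ is determined modulo $r_q$ whenever $h_i$ is not skipped at $q$, and so $b_i$ is determined.

The products are therefore distinct. By (3), their number is $|\Gamma|\,r^n/r''=|G|$. ∎

### 3.3 Heights

The *height* of a nonzero vector in $\mathbb F_q^n$ is the largest $i$ such that the vector is constant on $[i]$. Nonzero vectors of distinct heights are linearly independent. We will always verify the hypothesis of Lemma 5 by applying one permutation to all the twisted vectors and checking that the resulting heights are distinct.

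Put $\varepsilon=1$ if $q\mid p$, and $\varepsilon=0$ otherwise. For $1\le i<n$ define
$$u_i=\mathbf 1_{[i]}-\varepsilon\, i\,e_n .$$
This vector is fixed by $S_i$. It is a $q$-vector of any element of $S_i$ that has $d$ cycles of equal length on $[i]$: give each of these cycles colour $1$, and give $\{n\}$ colour $-\varepsilon d$. In particular, $u_i$ is a $q$-vector of $c_i$.

**Unless stated otherwise, $c_i$ is given the vector $u_i$ for every $q$.** Its lift then has order $ir$.

The height of $u_i$ is $i$, except that $u_{n-1}$ may have height $n$ when $q\mid p$. This exception is harmless, because for $q\mid p$ no other vector below has height greater than $n-2$.

### 3.4 Splitting

**Lemma 6.** Let $T'=\langle\theta\rangle\times T''\le T$, with $o(\theta)=\mu$. Let $x\in S_k$ have $d$ cycles $X_1,\dots,X_d$ on $[k]$, all of length $k/d$. Let $W\subseteq[k]$ contain $k$ and exactly $\mu$ points of each $X_a$. Then there is a cycle $\omega$ on $W$ such that $\zeta=(\theta,\omega)$ has order $d\mu$ and the product
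$$T'\times S_k=\langle x\rangle\,\langle\zeta\rangle\,(T''\times S_{k-1})$$
is exact.

*Proof.* Choose $\omega$ so that the list $k,\omega(k),\omega^2(k),\dots$ runs through the $\mu$ points of $W$ in one cycle of $x$, then through those in a second cycle, and so on.

The group $T'\times S_k$ acts transitively on $(T'/T'')\times[k]$, and the stabilizer of $(0,k)$ is $T''\times S_{k-1}$. The orbits of $\langle x\rangle$ are the $d\mu$ sets $\{t\}\times X_a$, and all are regular. The points $\zeta^i(0,k)=(i\theta,\omega^i(k))$, for $0\le i<d\mu$, meet each of these orbits once. So the products $x^a\zeta^i$ form a left transversal of the stabilizer. ∎

A similar two-element transversal, without the factor $T'$, is used for alternating groups in [6].

## 4. Two constructions for Theorem 1(c)

In this section $\ell$ is the only bad prime and $p_\ell\mid n$. Thus $f=p_\ell$ and $fm_\ell=r_\ell$.

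### 4.1 The case $n=r_\ell$ and $p\mid n$

Here $p$ is a power of $\ell$, so $T=\langle\theta_\ell\rangle$. Also $2\le m_\ell\le n/2$. Choose a set $W$ of size $m_\ell$ with $1,n\in W$ and $2\notin W$. Lemma 6, with $x=c_n$ and $\theta=\theta_\ell$, gives a perfect basis
$$(x,\ \zeta,\ c_2,\dots,c_{n-1})$$
of $\Gamma$. Make the following choices.

| prime | $x$ | $\zeta$ |
|---|---|---|
| $q=\ell$ | skipped | $\mathbf 1_W$ |
| $q\ne\ell$ | $\mathbf 1$ | $\mathbf 1_W$ |

The element $x$ may be skipped because its $T$-component is zero. For $q=\ell$, the vector $\mathbf 1_W$ comes from colour $1$ on $W$ and colour $-1$ on $\{2\}$. The latter contributes nothing to (2), since $\ell\mid o(\zeta)$.

Apply $(x^{a_1}\zeta^{a_2})^{-1}$ to the twisted vectors. This returns the chosen vectors themselves. Their heights are distinct, since $\mathbf 1_W$ has height $1$.

By (3), the lifts of $x$ and $\zeta$ have orders $nr'=r$ and $m_\ell r=nm$. So the lifted basis is Hilbertian.

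### 4.2 The case $n>r_\ell$ and $p_\ell\ge3$

Put $j=n/f$, so that $j>m_\ell$. Choose $W\subseteq[n]\setminus\{1,2\}$ of size $r_\ell$ with $n\in W$. Choose $x$ with $f$ cycles $X_1,\dots,X_f$ of length $j$, each containing $m_\ell$ points of $W$, such that $1\in X_1$ and $2\in X_2$.

The element $\kappa$ is central, and its order is prime to $j$. So Lemma 6 gives a perfect basis
$$(x\kappa,\ \zeta,\ c_2,\dots,c_{n-1})$$
of $\Gamma$, with $o(x\kappa)=j\nu$ and $o(\zeta)=r_\ell$. Make the following choices.

| prime | $x\kappa$ | $\zeta$ |
|---|---|---|
| $q=\ell$ | $\mathbf 1_{X_1}-\mathbf 1_{X_3}$ | skipped |
| other $q$ dividing $p$ | skipped | $r_\ell e_1-\mathbf 1_W$ |
| $q\nmid p$ | $\mathbf 1$ | $e_1$ |

These are $q$-vectors by (2), since $q\nmid\nu$ in the first and last rows. The element $\zeta$ may be skipped because it has a fixed point. In the middle row, $x\kappa$ may be skipped because $q\nmid\nu$ or $q\nmid j$.

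Apply $(x^{a_1}\zeta^{a_2})^{-1}$ to the twisted vectors. This returns the chosen vectors, except that the vector of $x\kappa$ is moved by a power of $\zeta$. Since $\zeta$ fixes $1$ and $2$, each row of the table supplies exactly one vector of height $1$. The last row also supplies one of height $n$. So all heights are distinct.

By (1) and (3), the lifts of $x\kappa$ and $\zeta$ have orders $j\nu r_\ell r'=nm$ and $r$. So the lifted basis is Hilbertian.

The remaining case of (c), namely $p=2$, is treated in Section 6.

## 5. Proof of Theorem 1(b) when $f\ge3$

Put $j=n/f$. If there is just one bad prime $\ell$ and $\ell\mid j$, then $f=p_\ell$ and $n>fm_\ell=r_\ell$, so Section 4.2 applies. We exclude this case.

List the bad primes as $\ell_1,\dots,\ell_L$, and write
$$f_i=f_{\ell_i},\qquad \mu_i=m_{\ell_i},\qquad z_i=f_i\mu_i,\qquad j_i=\frac n{f_1\cdots f_i}.$$
Thus $j_0=n$ and $j_L=j$. Since $f\ge3$, we may order the primes so that $f_1\ge3$. The hypothesis of (b) says that $\mu_i\le(1-1/f_i)j$ for all $i$. In particular, $j>\mu_i\ge2$.

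### The sets

For each $i$, choose $W_i\subseteq[j_{i-1}]\setminus[j_i]$ of size $z_i$ and containing $j_{i-1}$, subject to
$$j+1\in W_L,\qquad j_i+1\notin W_i\quad(i<L).$$
For $i=L$ this is possible because $4\le z_L\le j_{L-1}-j$. For $i<L$ we have $j_i\ge2j>2\mu_i$, and hence $z_i<j_{i-1}/2\le j_{i-1}-j_i$.

Next, for $i=L,L-1,\dots,1$, partition $[j_{i-1}]$ into $f_i$ blocks $X_{i,1},\dots,X_{i,f_i}$ of size $j_i$, each containing $\mu_i$ points of $W_i$. Do this so that
$$a\in X_{L,a}\subseteq X_{L-1,a}\subseteq\dots\subseteq X_{1,a}\qquad(a=1,2). \tag{4}$$
There is room for this, because each block has $j_i-\mu_i$ points outside $W_i$. This number is positive for $i=L$, and it exceeds $j_i/2\ge j_{i+1}$ for $i<L$.

### The basis of $\Gamma$

Let $x_i\in S_{j_{i-1}}$ have the blocks $X_{i,a}$ as its cycles. Let $\zeta_i$, of order $z_i$, be given by Lemma 6 for $x_i$, $W_i$ and $\theta_{\ell_i}$. With $T_i=\langle\kappa,\theta_{\ell_{i+1}},\dots,\theta_{\ell_L}\rangle$, we obtain exact products
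$$T_{i-1}\times S_{j_{i-1}}=\langle x_i\rangle\langle\zeta_i\rangle\,(T_i\times S_{j_i})\,C_{j_i+1}\cdots C_{j_{i-1}-1}.$$
The element $\zeta_i$ commutes with $T_i\times S_{j_i}$. Iterating therefore gives the exact product
$$\Gamma=\langle x_1\rangle\cdots\langle x_L\rangle\;C_2\cdots C_{j-1}\;\Big(C_j\times\langle\kappa\rangle\times\prod_{i=1}^L\langle\zeta_i\rangle\Big)\prod_{i\in I}C_i .$$
Here $I=\{j+1,\dots,n-1\}\setminus\{j_1,\dots,j_{L-1}\}$, taken in increasing order.

Let $A=\{i:\ell_i\nmid j\}$ and $B=\{i:\ell_i\mid j\}$. For $i\in B$ we have $f_i=p_{\ell_i}$, and so $z_i=r_{\ell_i}$. Define
$$y=c_j\,\kappa\prod_{i\in A}\zeta_i,\qquad w=\prod_{i\in B}\zeta_i .$$
In each of these two products, the factors commute and have pairwise coprime orders. Hence
$$\big(x_1,\dots,x_L,\ c_2,\dots,c_{j-1},\ y,\ w,\ (c_i)_{i\in I}\big)$$
is a perfect basis of $\Gamma$. It has $n$ terms.

### The vectors

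For every $q$, give $x_1$ the vector $\mathbf 1_{X_{1,1}}-\mathbf 1_{X_{1,3}}$. For $1\le i<L$, give $x_{i+1}$ the vector $u_{j_i}$. For $y$ and $w$, choose as follows.

| prime | $y$ | $w$ |
|---|---|---|
| $q=\ell_i$ with $i\in B$ | $\mathbf 1_{[j]}$ | skipped |
| other $q$ dividing $p$ | skipped | a vector that is zero on $[j]$ and nonzero at $j+1$ |
| $q\nmid p$ | $\mathbf 1_{[j]}$ | $\mathbf 1$ |

We check that these choices are allowed.

*First row.* The element $w$ has a fixed point, so it may be skipped. For $y$, put opposite nonzero colours on the cycle $[j]$ and on a point of $W_i$, which $y$ fixes. Since $q\mid o(y)$ and $q\nmid o(y)/j$, formula (2) gives a nonzero multiple of $\mathbf 1_{[j]}$, which we rescale.

*Second row.* If $q$ is bad, the cycle $[j]$ of $y$ has length prime to $q$. If $q$ is not bad, every cycle of $y$ outside $[j]$ has length prime to $q$. So $y$ may be skipped.

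The element $w$ has at least two cycles outside $[j]$. For $L\ge2$, this is because $W_1$ and $W_L$ are disjoint invariant sets. For $L=1$, our exclusion gives $w=1$. Put colour $1$ on the cycle containing $j+1$, and colour $-1$ on another cycle outside $[j]$. Since $q\nmid o(w)$, this gives the required vector.

*Third row.* Here $q$ divides neither $o(y)/j$ nor $o(w)$, and the colours are unconstrained.

### Independence

Fix the exponents in Lemma 5. Let $\xi$ be the product of the chosen powers of $x_1,\dots,x_L$. Let $a$ and $b$ be the exponents of $y$ and $w$, and put
$$\rho=\Big(\prod_{i\in A}\zeta_i\Big)^{a}w^b .$$
Then $\rho$ fixes $[j]$ pointwise, commutes with $S_j$, and preserves each $[j_i]$. Also $n^*:=\rho^{-1}(n)$ lies in $W_1$. Apply $(\xi\rho)^{-1}$ to all the twisted vectors.

* The vector of $x_1$ becomes a vector whose first two entries are $1$ and $0$. Indeed, by (4), any product $x_2^{a_2}\cdots x_L^{a_L}$ maps $1$ into $X_{1,1}$ and $2$ into $X_{1,2}$. So its height is $1$.
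* The vectors of $c_2,\dots,c_{j-1}$ and $x_2,\dots,x_L$ become $\mathbf 1_{[i]}-\varepsilon i\,e_{n^*}$, for $i\in\{2,\dots,j-1\}\cup\{j_1,\dots,j_{L-1}\}$. The choice of $W_1$ gives $n^*>i+1$, so the height is $i$.
* The vectors of $y$ and $w$ become those in the table. They supply the height $j$, and also the height $n$ if $q\nmid p$.
* For $i\in I$, the vector of $c_i$ becomes $u_i$.

All heights are distinct, so Lemma 5 applies.

### The orders

The lifts of the $x_i$ and the $c_i$ have orders $j_ir$ and $ir$. Together these are $2r,\dots,(n-1)r$. Since $z_i=r_{\ell_i}$ for $i\in B$, the lift of $w$ has order $r$. By (1), the lift of $y$ has order
$$\Big(j\nu\prod_{i\in A}z_i\Big)\,r'\prod_{i\in B}z_i=jf\cdot r'\nu\prod_{i=1}^L\mu_i=nm .$$
So the lifted basis is Hilbertian. ∎

## 6. The case $f=2$

The vector $\mathbf 1_{X_1}-\mathbf 1_{X_3}$ requires three cycles, so $f=2$ needs a different factorization.

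**Lemma 7.** Let $\theta\in T$ have order $\mu\ge2$, and let $k=2\mu\le n$. There is a $k$-cycle $\omega\in S_k$ such that $\sigma=(\theta,\omega)$ has order $k$ and the product
$$\langle\theta\rangle\times S_k=C_3C_4\cdots C_k\,\langle\sigma\rangle$$
is exact.

*Proof.* Let $\tau_i\in S_i$ be the reversal $a\mapsto i+1-a$. It normalizes $C_i$, and $\tau_i=c_i\tau_{i-1}$. So for $i\ge3$ we have $\langle\tau_{i-1}\rangle C_i=C_i\langle\tau_i\rangle$, both sides being the same dihedral group. Starting from $C_2=\langle\tau_2\rangle$, this gives
$$S_k=C_2C_3\cdots C_k=C_3\cdots C_k\langle\tau_k\rangle .$$
Since $\tau_k$ is a fixed-point-free involution of $[k]$, it equals $\omega^\mu$ for some $k$-cycle $\omega$. Then $\sigma^\mu=\tau_k$, and $1,\sigma,\dots,\sigma^{\mu-1}$ represent the cosets of $S_k$ in $\langle\theta\rangle\times S_k$. This proves the equality. Exactness follows by counting. ∎

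Now suppose $f=2$, so that $2$ is the only bad prime. Put $j=n/2$ and $k=2m_2\ge4$, and assume $k<n$.

Let $Y\subseteq[n]$ be a set of size $j$ containing $n$, to be specified below. Let $x$ be a product of $j$ disjoint transpositions, each with exactly one point in $Y$. Write $P(a)$ for the cycle of $x$ containing $a$.

Lemma 6, with $\theta=0$, gives a $j$-cycle $\eta$ on $Y$. Combining it with Lemma 7 for $\theta_2$, we get the exact product
$$\Gamma=\langle x\rangle\langle\eta\rangle\langle\kappa\rangle\,C_3\cdots C_k\,\langle\sigma\rangle\,C_{k+1}\cdots C_{n-1}. \tag{5}$$

### 6.1 The case $j$ odd and $k\le j$

Since $k$ is even, $k<j$. Choose $Y$ disjoint from $[k]$ with $k+1,n\in Y$, and choose a point $d\notin Y\cup[k]$.

Then $\eta$ commutes with $S_k$, and the orders $k,j,\nu$ are pairwise coprime. Put $y=\sigma\eta\kappa$. By (5),
$$(x,\ c_1,\ c_3,\dots,c_k,\ y,\ c_{k+1},\dots,c_{n-1})$$
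is a perfect basis of $\Gamma$ with $n$ terms. Here $c_1$ is the identity.

Give $x$ the vector $\mathbf 1_{P(3)}-\mathbf 1_{P(4)}$. The points $1,2,3,4$ lie outside $Y$, and hence in different cycles of $x$. So this vector has height $2$. For $c_k$ and $y$, choose as follows.

| prime | $c_k$ | $y$ |
|---|---|---|
| $q$ dividing $p$ | $\mathbf 1_{[k]}-k\,e_d$ | skipped |
| $q\nmid p$ | $\mathbf 1$ | $\mathbf 1_Y$ |

The element $y$ may be skipped because it has cycles of the coprime lengths $k$ and $j$. The second row is allowed because there $q\nmid k\nu$. Each row supplies one vector of height $k$, and the second row also supplies one of height $n$.

Let $a$ and $b$ be the exponents of $x$ and $y$, and apply $(x^a\eta^b)^{-1}$ to the twisted vectors. For $c_k$ and all later terms, this returns the chosen vectors. The earlier vectors are moved by $\eta^{-b}$. They have heights less than $k$, and $\eta$ fixes $[k]$ pointwise, so their heights do not change. Thus all heights are distinct.

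The lifts of $x$, $c_i$ and $y$ have orders $2r$, $ir$ and $kj\nu r'=nm$. So the lifted basis is Hilbertian.

### 6.2 The case $p_2=2$, with $k\le j$ or $p=2$

Here $k=r_2$ and $j\ge3$. Choose $Y$ with $3,n\in Y$ and $1,2\notin Y$, and choose a point $d\notin Y\cup\{1,2\}$. Take the sequence
$$(x,\ \eta,\ c_3,\dots,c_k,\ \sigma,\ c_{k+1},\dots,c_{n-1})$$
and replace its term $c_j$ by $c_j\kappa$. By (1) and (5), the result is a perfect basis of $\Gamma$ with $n$ terms.

Give $x$ the vector $\mathbf 1_{P(1)}-\mathbf 1_{P(d)}$, whose first two entries are $1,0$. Give $\eta$ the vector $\mathbf 1_Y-j\,e_d$, whose first three entries are $0,0,1$. For $c_j\kappa$ and $\sigma$, choose as follows.

| prime | $c_j\kappa$ | $\sigma$ |
|---|---|---|
| $q=2$ | $u_j$ | skipped |
| odd $q$ dividing $p$ | skipped | $e_{j+1}-e_n$ |
| $q\nmid p$ | $u_j$ | $\mathbf 1$ |

Both elements fix $n$, so both may be skipped. In the first and last rows $q\nmid\nu$, so $u_j$ is a $q$-vector of $c_j\kappa$. In the last two rows $q\nmid o(\sigma)$. The middle row occurs only if $p\ne2$. In that case $k\le j$, so $\sigma$ fixes $j+1$ and $n$. Then $e_{j+1}-e_n$ is a $q$-vector of $\sigma$, has height $j$, and is fixed by $S_k$.

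Apply $(x^{a_1}\eta^{a_2})^{-1}$ to the twisted vectors. This returns the chosen vectors, except that the vector of $x$ is moved by a power of $\eta$. That vector keeps height $1$, because $\eta$ fixes $1$ and $2$. Thus all heights are distinct.

The lifts of $x$, $\eta$, $\sigma$ and $c_j\kappa$ have orders $2r$, $jr$, $r$ and $j\nu r_2r'=nm$. The other lifts have orders $ir$ for $3\le i<n$, $i\ne j$. So the lifted basis is Hilbertian.

### Completion of the proof of Theorem 1

Part (a) was proved in Section 2.

In part (b), the case $f=1$ is the theorem of [3], and the case $f\ge3$ is Section 5. If $f=2$, the hypothesis says $k\le j$. For $j$ odd, Section 6.1 applies. For $j$ even we have $n_2\ge4$, so $p_2=f=2$ and Section 6.2 applies.

Part (c) follows from Sections 2, 4.1, 4.2 and 6.2. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 2.** If $n=r-1$, then $n$ is coprime to $r$ and there are no bad primes. So let $n\ge r$.

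For each bad $\ell$, the number $fm_\ell$ divides $pm=r$. If it is a proper divisor for every bad $\ell$, then $2fm_\ell\le r\le n$ and (b) applies. Otherwise $f=p$ and $m=m_\ell$ for some bad $\ell$. Then $\ell$ is the only bad prime, $p=p_\ell$ divides $n$, and $r_\ell=r\le n$. So (c) applies.

For $G(r,2,r-2)$ with $r\ge4$ a power of $2$, the prime $2$ is bad and $f_2m_2=r>n$. By (a), there is no perfect Hilbertian basis. ∎

**Proof of Corollary 3.** In all three cases, $\ell$ is the only bad prime.

(1) Here $fm_\ell=r_\ell$. Necessity is (a), and sufficiency is (c).

(2) If $p_\ell\ge n$, then $r_\ell\ge fm_\ell=nm_\ell>n$, and (a) shows that there is no basis. Otherwise $p_\ell\mid n$ and $fm_\ell=r_\ell$. If $r_\ell>n$, use (a). If $r_\ell=n$, use (c). If $r_\ell<n$, then $2r_\ell\le n$ and (b) applies.

(3) Here $f=\ell^b$. Put $z=\ell^bm_\ell$. The inequality $z+q^c\le n$ is exactly the hypothesis of (b), so it is sufficient.

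Conversely, suppose that a basis exists and $z+q^c>n$. Then $z>n/2$. Since $p\nmid n$, we have $r_\ell\ge\ell z>n$. So the element $g=(c;\pi)$ given by Lemma 4 has order $nm$, and $\pi$ has a cycle of length exactly $z$.

Since $q\nmid p$, the $q$-part of $o(g)$ is $q^cr_q$. The order of $g^{o(\pi)}$ divides $r$, so $q^c\mid o(\pi)$. Thus $\pi$ has a second cycle, of length at least $q^c$. This gives $z+q^c\le n$, a contradiction. ∎

## 8. What remains open

Suppose there are bad primes, and let $Q$ be the largest of the numbers $m_\ell$ with $\ell$ bad. By Theorem 1, there is no perfect Hilbertian basis if $n<2Q$, and there is one if $n\ge2fQ$, where $f\le p$.

The theorem does not decide every triple between these bounds. It decides all ranks $n\le5$ and all prime-power ranks. An undecided example in rank $6$ is $G(12,6,6)$.

## References

1. G. C. Shephard and J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954), 274–304.
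2. R. M. Adin and Y. Roichman, *The flag major index and group actions on polynomial rings*, European J. Combin. 22 (2001), 431–446.
3. R. Shwartz, R. M. Adin and Y. Roichman, *Major indices and perfect bases for complex reflection groups*, Electron. J. Combin. 15 (2008), R61; arXiv:0708.1675.
4. R. Biagioli and F. Caselli, *Enumerating projective reflection groups*, arXiv:1101.3676.
5. R. Shwartz, *OGS canonical forms and exchange laws for the I and for the A-type Coxeter groups*, arXiv:1902.09373.
6. K. Kanai, K. Miyamoto, K. Nuida and K. Shinagawa, *Uniform cyclic group factorizations of finite groups*, arXiv:2302.02831.
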